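# Radiation reaction in an arbitrary external field to first order in Planck's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged scalar particle in a smooth external field that depends arbitrarily on space and time, to order $e^2$ in quantum electrodynamics. For potentials depending on one coordinate, Higuchi and Martin showed that the shift in the mean position tends to the Lorentz-Dirac value as $\hbar\to0$. We remove the symmetry assumption and find the next term, of order $\hbar$, including the full one-loop self-energy. It consists of a memory integral over the classical world line and three local terms, whose coefficients we calculate. The result holds during and after the acceleration, for relativistic motion and for any shape of wave packet. The leading departure from the Lorentz-Dirac theory is of order $\hbar\ln\hbar$, and we give it in closed form for linear acceleration.

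## I. Introduction

An accelerated charge loses energy and momentum to the electromagnetic field, and its world line is displaced as a result. Classically, a charge $e$ of mass $m$ obeys the Lorentz-Dirac equation [1]

$$
ma^\mu=f^{\mu\nu}u_\nu+F^\mu_{\rm LD},\qquad
F^\mu_{\rm LD}=\frac{2\alpha_c}{3}\left(\dot a^\mu+u^\mu\,a\cdot a\right).
\tag{1.1}
$$

Here $u=\dot x$, $a=\dot u$, a dot denotes $d/d\tau$, and $f_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu$ is $e$ times the external field. We use $c=1$, $\alpha_c=e^2/4\pi$ and the signature $(+,-,-,-)$. The force $F_{\rm LD}$ is treated as a perturbation [2].

Higuchi and Martin [3] compared the resulting *position shift* with the one found in scalar quantum electrodynamics (QED). They obtained agreement as $\hbar\to0$ for linear acceleration by a potential depending on $z$ alone or on $t$ alone. They later treated three-dimensional motion in potentials depending on one coordinate, and showed that the one-loop term drops out of the limit when that coordinate is time [4,5].

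The classical force has also been recovered from the mean momentum transfer [6,7] and from world-line models, which describe fluctuations about the classical path as well [8]. Beyond the classical limit, plane-wave backgrounds have been treated exactly at order $e^2$ [9] and resummed for long pulses [10]. The order-$\hbar$ correction to the emitted energy is known for potentials depending on one coordinate [11,12]. It is nonlocal in time and needs no loop calculation.

In this paper we ask what replaces Eq. (1.1) at order $\hbar$ when the field has no symmetry. The answer is Eq. (2.14), which to our knowledge has not been obtained before. Its $\hbar\to0$ limit extends the results of Refs. [3,4], including the vanishing of the one-loop term, to arbitrary fields. Its memory term can be read as the response to vacuum fluctuations, an idea due to Welton [13]. The separation of long and short distances follows the strategy used for the Lamb shift and in Ref. [4]. We work throughout at order $e^2$. The expansions in $\hbar$ are asymptotic, with remainders estimated by power counting, and $O(\hbar^2)$ may include logarithms.

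Section II introduces the classical quantities and states the result, and Sec. III describes the quantum model. In Sec. IV we express the shift through the emission and forward-scattering amplitudes, which are evaluated in Secs. V and VI and combined in Sec. VII. Section VIII compares the classical and quantum shifts. Section IX treats special potentials and checks the result against published calculations, and Sec. X concludes.

## II. Classical model

Let $V_\mu(x)$ be smooth and vanish for $t<t_0$. Only the field near the particle matters, so a static field that the particle enters at a finite time is included.

The motion without radiation is the flow of the Hamiltonian $-K/2m$, where

$$
K=\pi\cdot\pi-m^2,\qquad \pi_\mu=P_\mu-V_\mu=mu_\mu,\qquad \{x^\mu,P_\nu\}=-\delta^\mu_\nu .
\tag{2.1}
$$

Poisson brackets are taken before setting $K=0$. We label the physical world lines by their incoming position and momentum, $\zeta=(\mathbf y,\mathbf p)$. Integrals along a whole world line commute with $K$, so their brackets reduce to the usual ones in $\zeta$.

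Small deviations from a world line are governed by the operator

$$
(\mathcal J\eta)^\mu=m\ddot\eta^\mu-f^{\mu\nu}\dot\eta_\nu-\eta^\rho\,\partial_\rho f^{\mu\nu}u_\nu ,
\tag{2.2}
$$

which is symmetric because it is the second variation of an action. The bracket $G^{\mu\nu}(\tau,\tau')=\{x^\mu(\tau),x^\nu(\tau')\}$ satisfies

$$
\mathcal JG=0,\qquad G^{\mu\nu}\big|_{\tau=\tau'}=0,\qquad \partial_\tau G^{\mu\nu}\big|_{\tau=\tau'}=g^{\mu\nu}/m .
\tag{2.3}
$$

We consider the observables

$$
O(\zeta)=\int h_\mu(x)\,dx^\mu ,
\tag{2.4}
$$

where $h_\mu$ is smooth and supported in a bounded time interval after $t_0$. The choice $h_\mu=\delta^0_\mu\,x^ig(t)$ gives the position $\int dt\,g(t)x^i(t)$. Other choices give the current and all moments of the charge distribution.

Replace $V$ by $V+\epsilon h$ and define

$$
\mathcal DX=\partial_\epsilon X\big|_{\epsilon=0}+\{O,X\},
\tag{2.5}
$$

with $\partial_\epsilon$ taken at fixed incoming data. The perturbation changes any outgoing datum $X$ by $\epsilon\{X,O\}$, so $\mathcal D$ is the variation at fixed *outgoing* data. It obeys the Leibniz rule for both products and brackets. The vector $\eta=\mathcal Dx$ is the advanced solution of

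$$
(\mathcal J\eta)^\mu=(\partial^\mu h^\nu-\partial^\nu h^\mu)u_\nu .
\tag{2.6}
$$

The displacement $\delta x$ caused by radiation reaction is the retarded solution of $\mathcal J\delta x=F_{\rm LD}$. Hence the classical shift is

$$
\delta_{\rm LD}O=\int d\tau\,\delta x\cdot\mathcal J\eta=\int d\tau\,\eta\cdot F_{\rm LD}.
\tag{2.7}
$$

The quantum correction involves two further classical quantities. Write $\xi=(x,u)$ at $\tau$ and $\xi'=(x',u')$ at $\tau'$, and let

$$
\mathcal K(\xi,\xi')=\frac{u\cdot u'}{\Delta^2},\qquad \Delta=x-x' .
\tag{2.8}
$$

With $\partial_A=\partial/\partial\xi^A$ and $\partial'_B=\partial/\partial\xi'^B$, we define

$$
R(\tau,\tau')=\{\xi^A,\xi'^B\}\,\partial_A\partial'_B\mathcal K ,
\tag{2.9}
$$

$$
Q(\tau,\tau')=\{\xi^A,\xi'^B\}\,\mathcal D\xi^C\,\partial_C\partial_A\partial'_B\mathcal K+\{\mathcal D\xi^A,\xi'^B\}\,\partial_A\partial'_B\mathcal K .
\tag{2.10}
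$$

If $\mathcal K$ is decomposed into products $c(\xi)c'(\xi')$, then $R$ is the sum of the brackets $\{c,c'\}$ and $Q$ is the sum of the brackets $\{\mathcal Dc,c'\}$. The Leibniz rule and the symmetry of $\mathcal K$ give

$$
\mathcal DR(\tau,\tau')=Q(\tau,\tau')-Q(\tau',\tau).
\tag{2.11}
$$

Both kernels have poles at $\sigma\equiv\tau-\tau'=0$. For a function $F(\sigma)$ with singular part $\sum_{n\ge1}F_n\sigma^{-n}$ we use the finite part

$$
{\rm Pf}\!\int_0^\infty\! F\,d\sigma=\lim_{\sigma_0\to0}\Big[\int_{\sigma_0}^\infty\! F\,d\sigma-\sum_{n\ge2}\frac{F_n\sigma_0^{1-n}}{n-1}+F_1\ln\frac{\sigma_0}{\sigma_*}\Big],
\qquad \sigma_*=\frac{2\hbar}{m}\exp(-\gamma_E),
\tag{2.12}
$$

where $\gamma_E$ is Euler's constant. Finally, with $f^2=f_{\mu\nu}f^{\mu\nu}$, $q=u^\nu\partial^\mu f_{\mu\nu}$ and $a^2=a\cdot a\le0$, let

$$
C=-\frac{7f^2}{16m^3}+\frac{q}{3m^2}+\frac{11a^2}{6m},\qquad
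r=\frac{2}{3m}\left(\frac{f^2}{m^2}-\frac qm-4a^2\right).
\tag{2.13}
$$

We shall show that the shift in QED is

$$
\boxed{
\begin{aligned}
\delta\langle O\rangle&=\int d^6\zeta\;W(\zeta)\,\big[\delta_{\rm LD}O+\delta_1O\big]+O(\hbar^2),\\
\delta_1O&=\frac{\alpha_c\hbar}{\pi}\int d\tau\;{\rm Pf}\!\int_0^\infty d\sigma\,Q(\tau,\tau-\sigma)+\frac{\alpha_c\hbar}{2\pi}\,\mathcal D\!\int d\tau\,C .
\end{aligned}}
\tag{2.14}
$$

Here $W$ is the Wigner function of the dressed incoming particle, defined in Sec. VII. The shift is measured from a non-radiating particle with the same $W$.

## III. The QED model

With $\Pi_\mu=i\hbar\partial_\mu-V_\mu$, the Lagrangian density in the Feynman gauge is

$$
\mathcal L=[(\Pi_\mu-eA_\mu)\varphi]^\dagger(\Pi^\mu-eA^\mu)\varphi-m^2\varphi^\dagger\varphi-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12(\partial\cdot A)^2 ,
\tag{3.1}
$$

plus the on-shell mass counterterm. We hold $e$, $m$ and $V$ fixed as $\hbar\to0$. The particle current is $J^\mu=-\partial\mathcal L/\partial V_\mu$, and the operator corresponding to $O$ is $\int d^4x\,h\cdot J$. The photon operators satisfy

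$$
[a_\mu(\mathbf k),a^\dagger_\nu(\mathbf k')]=-g_{\mu\nu}\,2\hbar|\mathbf k|(2\pi)^3\delta(\mathbf k-\mathbf k'),
\tag{3.2}
$$

and we write $d\tilde k=d^3\mathbf k/[2|\mathbf k|(2\pi)^3]$.

As in Refs. [3,4], closed scalar loops are omitted. They are separately gauge invariant. At order $e^2$ they modify the background, which can be absorbed in $V$, and add the polarization charge of the vacuum to the current. Real pair creation by a smooth field is smaller than any power of $\hbar$.

To regulate the infrared we replace $e$ by $e\chi(t/T)$, where $\chi$ is smooth, has compact support and equals one near the origin. We let $T\to\infty$ after expanding in $\hbar$. Until then $\mathcal K$ carries a factor of $\chi$ at each end.

The initial state contains one particle and no photons. Its Wigner function $W_0(\zeta)$ is assumed negligible outside a fixed bounded region and is otherwise arbitrary.

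Mode functions are not available in a general field, so we work with Weyl symbols. We use two standard facts about operators with smooth symbols [14].

1. The product $\hat X\hat Y$ has symbol $XY+\frac{i\hbar}{2}\{X,Y\}+O(\hbar^2)$, and $[\hat X,\hat Y]/i\hbar$ has symbol $\{X,Y\}+O(\hbar^2)$.
2. Heisenberg evolution for a finite time transports a symbol along the classical flow, with error $O(\hbar^2)$. This is Egorov's theorem.

Neither statement is affected by turning points or caustics.

## IV. Position expectation value

### A. Non-radiating particle

A one-particle state corresponds to a solution of $\hat K\phi=0$, where $\hat K=\Pi^2-m^2$, normalized to unit charge. Let $\hat X$ act on functions on spacetime and have a smooth symbol $X(x,P)$ supported in a bounded time interval. The form $(\phi,\hat X\phi)=\int d^4x\,\phi^*\hat X\phi$ defines an operator on one-particle states. We claim that its Weyl symbol is $\bar X+O(\hbar^2)$, where

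$$
\bar X(\zeta)=\frac1{2m}\int d\tau\,X\big(x(\tau),P(\tau)\big).
\tag{4.1}
$$

To see this, choose $g_0(t)$ supported before $t_0$ with $\int g_0\,dt=1$. The function $X-2\pi^0g_0\bar X$ integrates to zero along every orbit near the mass shell. It therefore equals $\{K,Y\}$ for some $Y$ that vanishes at early and late times. Since $(\phi,[\hat K,\hat Y]\phi)=0$, fact 1 allows us to replace $X$ by $2\pi^0g_0\bar X$ with error $O(\hbar^2)$.

This new symbol is supported where $\phi$ is free. For plane waves with momenta $\mathbf p\pm\hbar\mathbf k/2$ and energies $E_\pm$ we have

$$
\frac{E_++E_-}{2}=E_{\mathbf p},\qquad \frac{E_+-E_-}{\hbar}=\frac{\mathbf k\cdot\mathbf p}{E_{\mathbf p}},\qquad \frac{E_++E_-}{2\sqrt{E_+E_-}}=1,
$$

each up to $O(\hbar^2)$. To this accuracy, $2\pi^0$ times the spacetime Wigner function of $\phi$ is $\delta(\pi^0-E_{\mathbf p})$ times the freely moving $W_0$. The claim follows.

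Taking $X=2h\cdot\pi$ shows that, for $e=0$, the smeared current is a one-particle operator $\hat O$ with symbol $O+O(\hbar^2)$.

### B. Radiating particle

Write the scattering operator as $U=U_0U_I$, where $U_0$ is its value at $e=0$. The Heisenberg current is given by Bogoliubov's formula [15],

$$
\int d^4x\,h\cdot J=i\hbar\,U^\dagger\partial_\epsilon U=U_I^\dagger\hat OU_I+i\hbar\,U_I^\dagger\partial_\epsilon U_I .
\tag{4.2}
$$

The terms in $U_I$ that contribute at order $e^2$ are

$$
U_I|\psi\rangle=(1+i\hat{\mathcal F})|\psi\rangle-\frac i\hbar\int d\tilde k\;a^\dagger_\mu(\mathbf k)\,\hat j^\mu(k)|\psi\rangle .
\tag{4.3}
$$

The forward-scattering amplitude $\hat{\mathcal F}$ and the emission amplitude $\hat j^\mu$ are operators on one-particle states. Unitarity fixes the anti-Hermitian part of $\hat{\mathcal F}$, so that

$$
\hbar\hat{\mathcal F}=\hat S_1-\frac i2\int d\tilde k\;\hat j^\dagger\!\cdot\hat j,\qquad \hat S_1^\dagger=\hat S_1 .
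\tag{4.4}
$$

Between states without photons, the two terms of Eq. (4.2) become

$$
U_I^\dagger\hat OU_I=\hat O+\frac i\hbar[\hat O,\hat S_1]-\frac1{2\hbar}\int d\tilde k\,\big(\hat j^\dagger\!\cdot[\hat O,\hat j]+[\hat O,\hat j]^\dagger\!\cdot\hat j\big),
$$

$$
i\hbar\,U_I^\dagger\partial_\epsilon U_I=-\partial_\epsilon\hat S_1-\frac i2\int d\tilde k\,\big(\hat j^\dagger\!\cdot\partial_\epsilon\hat j-\partial_\epsilon\hat j^\dagger\!\cdot\hat j\big).
$$

Define $\hat{\mathcal D}=\partial_\epsilon-(i/\hbar)[\hat O,\,\cdot\,]$, which acts on symbols as $\mathcal D+O(\hbar^2)$. The shift of the observable is then

$$
\delta\hat O=-\frac i2\int d\tilde k\,\big[\hat j^\dagger\!\cdot\hat{\mathcal D}\hat j-(\hat{\mathcal D}\hat j)^\dagger\!\cdot\hat j\big]-\hat{\mathcal D}\hat S_1 .
\tag{4.5}
$$

This has the same form as the position-shift formula of Ref. [3], with $\hat{\mathcal D}$ in place of $\partial/\partial p$. No expansion in $\hbar$ has been made in deriving it.

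## V. Emission amplitude

The vertex $\Gamma^\mu_k=\Pi^\mu\chi e^{ik\cdot x}+\chi e^{ik\cdot x}\Pi^\mu$ has the exact symbol $2\pi^\mu\chi e^{ik\cdot x}$. By Eq. (4.1), the symbol of $\hat j^\mu$ is

$$
j^\mu(k)=e\int d\tau\,\chi\,u^\mu e^{ik\cdot x}+O(\hbar^2).
\tag{5.1}
$$

There is no term of order $\hbar$. The world line is smooth and timelike, so $j^\mu$ decreases faster than any power of $|\mathbf k|$. Applying fact 1 to Eq. (4.5), we obtain

$$
\delta O={\rm Im}\!\int d\tilde k\;j^*\!\cdot\mathcal Dj+\frac\hbar2\,{\rm Re}\!\int d\tilde k\,\{j^*_\mu,\mathcal Dj^\mu\}-\mathcal DS_1+O(\hbar^2).
\tag{5.2}
$$

The first term can be treated as in Ref. [5]. The function ${\rm Im}\int d\tilde k\,e^{ik\cdot\Delta}$ is half the retarded minus half the advanced Green's function. The term therefore equals $\int d^4x\,A^{\rm R}_\mu(x)\,\mathcal Dj^\mu(x)$, where $A^{\rm R}$ is the corresponding field of the classical current $j^\mu(x)$. Dirac showed that $eF^{\mu\nu}_{\rm R}u_\nu=F^\mu_{\rm LD}$ [1]. Thus the part of the world line with $\chi=1$ contributes

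$$
e\int d\tau\,\eta_\mu F_{\rm R}^{\mu\nu}u_\nu=\delta_{\rm LD}O .
\tag{5.3}
$$

The remaining part is dealt with in Sec. VII.

In the second term we use $\int d\tilde k\,e^{ik\cdot\Delta}=-1/(4\pi^2\Delta^2)$ for $\sigma\neq0$, which gives $(\alpha_c\hbar/2\pi)\iint d\tau\,d\tau'\,Q$. To find the prescription at $\sigma=0$, integrate over $|\mathbf k|$ first, at fixed direction $\hat{\mathbf k}$. This produces inverse powers of $\Delta^0-\hat{\mathbf k}\cdot\boldsymbol\Delta+i0$. On a timelike curve, $\Delta^0-\hat{\mathbf k}\cdot\boldsymbol\Delta$ is $\sigma$ times a smooth positive function, so each pole is to be read as $(\sigma+i0)^{-n}$.

The real part of this distribution is the finite part with the symmetric interval $|\sigma|<\sigma_0$ removed. Exchanging $\tau$ and $\tau'$ in the region $\sigma<0$, we find

$$
\frac\hbar2\,{\rm Re}\!\int d\tilde k\,\{j^*_\mu,\mathcal Dj^\mu\}=\frac{\alpha_c\hbar}{2\pi}\int d\tau\;{\rm Pf}\!\int_0^\infty d\sigma\,\big[Q(\tau,\tau-\sigma)+Q(\tau-\sigma,\tau)\big].
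\tag{5.4}
$$

A symmetric finite part contains no logarithm, so this expression is independent of $\sigma_*$.

## VI. Forward-scattering amplitude

In this section we set $\hbar=1$ except in the results. We write the scalar propagator in the external field as $\int_0^\infty ds\,e^{is\hat K}$ [16]. The seagull diagram only renormalizes the mass, and the remaining diagram gives $\mathcal F=\int_0^\infty ds\,(\phi,M(s)\phi)$, with

$$
M(s)=e^2\int\frac{d^4k}{(2\pi)^4}\,\frac{1}{k^2+i0}\;\Gamma^\mu_{-k}\,e^{is\hat K}\,\Gamma_{k\,\mu}.
\tag{6.1}
$$

The proper time between the vertices is $\sigma=2ms$.

Let $L$ be the shortest proper-time scale set by the field, its derivatives and the acceleration. We divide the integral at $\sigma_0=2ms_0$, where $\hbar/m\ll\sigma_0\ll L$. The sum of the two parts cannot depend on $\sigma_0$, so we need keep only constants and logarithms of $\sigma_0$ in each. The division is understood to be smoothed, which removes terms oscillating as $\exp(-im\sigma_0/2\hbar)$.

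### A. Long proper times

With a smooth weight vanishing near $s=0$, the kernel of $\int ds\,e^{is\hat K}$ has no stationary phase unless its two arguments are joined by a classical world line of mass $m$. The vertices are thus timelike separated. There the photon propagator is the smooth function

$$
\int\frac{d^4k}{(2\pi)^4}\frac{e^{-ik\cdot\Delta}}{k^2+i0}=\frac{i}{4\pi^2\Delta^2},
$$

and the symbol calculus applies.

Since $\hat K\phi=0$, we may replace $e^{is\hat K}\Gamma_k$ by $e^{is\hat K}\Gamma_ke^{-is\hat K}$. By fact 2, this is the vertex at proper time $\tau-\sigma$. Multiplying the two vertices with fact 1 and then using Eq. (4.1), we get

$$
\mathcal F_{\sigma>\sigma_0}=\frac{i\alpha_c}{\pi\hbar}\int d\tau\int_{\sigma_0}^\infty d\sigma\Big[\mathcal K+\frac{i\hbar}2R+O(\hbar^2)\Big].
\tag{6.2}
$$

The leading term is imaginary and does not enter $S_1$. Written out, with $\chi=1$, the kernel (2.9) is

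$$
R=u\cdot u'\left[\frac{2G^\mu{}_\mu}{(\Delta^2)^2}-\frac{8\Delta_\mu G^{\mu\nu}\Delta_\nu}{(\Delta^2)^3}\right]
+2\,\frac{u'_\mu\partial_\tau G^{\mu\nu}\Delta_\nu-\Delta_\mu\partial_{\tau'}G^{\mu\nu}u_\nu}{(\Delta^2)^2}
+\frac{\partial_\tau\partial_{\tau'}G^\mu{}_\mu}{\Delta^2},
\tag{6.3}
$$

where the derivatives act only on $G$.

We need its behaviour at small $\sigma$. Put $m=1$. For a constant field, regarded as a matrix $\mathsf f$, we have $G=(e^{\mathsf f\sigma}-1)/\mathsf f$, $u=e^{\mathsf f\sigma}u'$ and $\Delta=Gu'$. A field gradient adds to $G$ terms whose contraction with $u_\mu u_\nu$ vanishes at this order and whose trace is $q\sigma^3/6$. The three terms in Eq. (6.3) then have the singular parts

$$
\frac{4a^2-f^2+q}{3\sigma},\qquad \frac4{\sigma^3}-\frac{4a^2}{\sigma},\qquad \frac{f^2-q}{\sigma}.
$$

Hence, with $r$ given by Eq. (2.13),

$$
R=\frac{4}{m\sigma^3}+\frac r\sigma+O(1).
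\tag{6.4}
$$

### B. Short proper times

For $\sigma<\sigma_0$ we expand in $1/L$, counting $f/m$ and each derivative as one power. By dimensional analysis, the part of the order-$n$ term in $S_1$ that contains no power of $\sigma_0$ is proportional to $e^2\hbar^{n-1}$.

The term with $n=0$ is cancelled by the mass counterterm. There is no term with $n=1$, because no scalar linear in $f_{\mu\nu}$ can be formed with $u^\mu$. We therefore need $n=2$. Terms containing derivatives of $\chi$ vanish as $T\to\infty$, so we put $\chi=1$. We also put $m=1$.

Commuting the exponentials through the vertices turns the operator in Eq. (6.1) into $N^\mu E_kN_\mu$, where

$$
N=2\Pi-k,\qquad E_k=e^{is\hat K_k},\qquad \hat K_k=(\Pi-k)^2-1 .
$$

We use the identities

$$
N^\mu E_kN_\mu=\tfrac12(N^2E_k+E_kN^2)-2[\Pi^\mu,[\Pi_\mu,E_k]],\qquad N^2=4+2\hat K+2\hat K_k-k^2 .
$$

Let $\doteq$ denote equality between solutions of $\hat K\phi=0$, and write $\int_k=\int d^4k/(2\pi)^4$. Then

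$$
\frac{M(s)}{e^2}\doteq4B-2i\partial_sB-2[\Pi^\mu,[\Pi_\mu,B]]-\int_kE_k,\qquad B=\int_k\frac{E_k}{k^2+i0}.
\tag{6.5}
$$

To second order, the symbol of a function $F(\hat K)$ is given by the Wigner-Kirkwood expansion [17],

$$
F-\frac{F''}{8}\,(K_{xx}K_{PP}-K_{xP}K_{Px})-\frac{F'''}{24}\,(K_{xx}K_PK_P+K_{PP}K_xK_x-2K_{xP}K_PK_x).
$$

Subscripts denote derivatives, and each $x$ index is contracted with a $P$ index on another factor. We evaluate this in the Fock-Schwinger gauge centred at $x$, where $V=0$, $\partial_\mu V_\nu=\frac12f_{\mu\nu}$ and $\partial_\rho\partial_\mu V_\nu=\frac13(\partial_\rho f_{\mu\nu}+\partial_\mu f_{\rho\nu})$. The two parentheses equal $2f^2-\frac83q$ and $8a^2$, where now $q=\pi^\nu\partial^\mu f_{\mu\nu}$ and $a_\mu=f_{\mu\nu}\pi^\nu$. The symbol of $e^{is\hat K}$ is therefore

$$
e^{isK}\Big[1+\frac{s^2}4f^2-\frac{s^2}3q+\frac{is^3}3a^2\Big].
\tag{6.6}
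$$

Next we write $1/(k^2+i0)=-i\int_0^\infty ds'\,e^{is'k^2}$ and set $y=s'/(s+s')$ and $w=1-y$. For a polynomial $X$, the Gaussian integral gives

$$
\int_k\frac{e^{is[(\pi-k)^2-1]}}{k^2+i0}X(\pi-k)=-\frac1{16\pi^2s}\int_0^1dy\;e^{-isw}e^{isyK}\,\langle X(y\pi+l)\rangle ,
$$

where $\langle l^\mu\rangle=0$ and $\langle l^\mu l^\nu\rangle=iwg^{\mu\nu}/2s$. The bracket in Eq. (6.6) thus becomes

$$
1+s^2\Big(\frac14-\frac w6\Big)f^2-\frac{s^2y}3q+\frac{is^3y^2}3a^2 .
$$

It is the operator $e^{isy\hat K}$ that equals one on solutions, and its symbol is Eq. (6.6) with $s\to sy$. We must therefore subtract the second-order terms of that symbol. With $\lambda=is$, this leaves

$$
B\doteq-\frac1{16\pi^2s}\int_0^1dy\,e^{-\lambda w}\Big\{1-\lambda^2w\Big[\frac{1+3y}{12}f^2-\frac y3q+\frac{\lambda y^2}3a^2\Big]\Big\}.
\tag{6.7}
$$

The double commutator is already of second order. On leading symbols $[\Pi_\mu,\,\cdot\,]$ acts as $i(\partial_\mu-f_{\mu\nu}\partial/\partial\pi_\nu)$. Applying this twice to $e^{\lambda yK}$ gives

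$$
[\Pi^\mu,[\Pi_\mu,B]]\doteq-\frac1{16\pi^2s}\int_0^1dy\,e^{-\lambda w}\big\{2\lambda y(q-f^2)-4\lambda^2y^2a^2\big\}.
\tag{6.8}
$$

The last term in Eq. (6.5) follows directly from Eq. (6.6):

$$
\int_kE_k=-\frac{i\,e^{-\lambda}}{16\pi^2s^2}\Big(1+\frac{s^2f^2}{12}\Big).
\tag{6.9}
$$

All field-dependent terms are integrable at $s=0$, so they are independent of the ultraviolet regulator. After powers of $s_0$ and oscillating terms are dropped, the integrals we need are

$$
{\rm Re}\int_0^{is_0}d\lambda\,\lambda^n\int_0^1dw\,w^je^{-\lambda w}\;\to\;
\begin{cases}n!/(j-n),&j\ne n,\\ n!\,(\ell-H_n),&j=n.\end{cases}
\tag{6.10}
$$

Here $H_n=\sum_{i=1}^n1/i$ and $\ell=\ln s_0+\gamma_E=\ln(\sigma_0/\sigma_*)$. The four terms of Eq. (6.5) contribute to $-(16\pi^2/e^2)\,{\rm Re}\int_0^{s_0}M\,ds$ as follows.

| Term | Coefficient of $f^2$ | Coefficient of $q$ | Coefficient of $a^2$ |
|---|---|---|---|
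| $4B$ | $-\frac43\ell+\frac73$ | $\frac43\ell-\frac83$ | $\frac{16}3\ell-8$ |
| $-2i\partial_sB$ | $0$ | $0$ | $-\frac23$ |
| $-2[\Pi,[\Pi,B]]$ | $4\ell-4$ | $-4\ell+4$ | $-16\ell+16$ |
| $-\int_kE_k$ | $-\frac1{12}$ | $0$ | $0$ |
| Sum | $\frac83\ell-\frac74$ | $-\frac83\ell+\frac43$ | $-\frac{32}3\ell+\frac{22}3$ |

The second row is the boundary term at $s=s_0$. The sum equals $4(r\ell+C)$. By Eq. (4.1), short proper times thus contribute $-(\alpha_c\hbar/2\pi)\int d\tau\,(r\ell+C)$ to $S_1$.

All three logarithmic coefficients agree with those found independently in Eq. (6.4), so $\ln\sigma_0$ cancels against Eq. (6.2), as it must. We conclude that

$$
S_1=-\frac{\alpha_c\hbar}{2\pi}\int d\tau\Big[{\rm Pf}\!\int_0^\infty d\sigma\,R(\tau,\tau-\sigma)+C\Big]+O(\hbar^2).
\tag{6.11}
$$

## VII. Quantum position shift

By Eqs. (2.11) and (6.11),

$$
-\mathcal DS_1=\frac{\alpha_c\hbar}{2\pi}\int d\tau\Big\{{\rm Pf}\!\int_0^\infty d\sigma\,\big[Q(\tau,\tau-\sigma)-Q(\tau-\sigma,\tau)\big]+\mathcal DC\Big\}.
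\tag{7.1}
$$

When this is added to Eq. (5.4), the terms $Q(\tau-\sigma,\tau)$ cancel and we obtain the expression $\delta_1O$ of Eq. (2.14). Since $\eta$ vanishes after the support of $h$, the sum is causal, although the emission and forward-scattering parts separately are not.

It remains to remove $\chi$. Consider first the points $x(\tau)$ later than $t_0$. Brackets with $x(\tau-\sigma)$ grow at most linearly in $\sigma$ along the incoming straight line, so $Q=O(\sigma^{-2})$ at large $\sigma$. For these points the limit $T\to\infty$ simply sets $\chi=1$.

For points earlier than $t_0$ we have $V=h=0$ and $\mathcal D=\{O,\,\cdot\,\}$. Their contribution to Eq. (5.2) is therefore a differential operator acting on $O(\zeta)$, whose coefficients depend on neither $V$ nor $h$. It involves one bracket at order $\hbar^0$ and two at order $\hbar$.

To find its form, rescale $\tau$ and $\sigma$ by $T$. The double integral of the photon kernel is scale invariant, and stays so when the straight line is differentiated with respect to $\mathbf p$. A derivative of the line with respect to $\mathbf y$ costs a factor $1/T$. Only terms in which every $\mathbf y$ derivative acts on $O$ survive, and they have the form

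$$
e^2b^i(\mathbf p)\frac{\partial O}{\partial y^i}+e^2\hbar\,d^{ij}(\mathbf p)\frac{\partial^2O}{\partial y^i\partial y^j},
\tag{7.2}
$$

with $d^{ij}$ at most linear in $\ln(T/\sigma_*)$.

These terms describe a displacement and a broadening of the packet while it acquires its photon cloud. They are the same for every field and every observable, so they belong to the preparation of the state. We define

$$
W=W_0-e^2b^i\frac{\partial W_0}{\partial y^i}+e^2\hbar\,d^{ij}\frac{\partial^2W_0}{\partial y^i\partial y^j}
\tag{7.3}
$$

and hold $W$ fixed as $T\to\infty$. It has the same normalization and momentum distribution as $W_0$.

Finally, on the incoming line with $\chi=1$, the kernel $Q$ is a sum of powers $\sigma^{-n}$ with $n\ge2$. Its finite part vanishes, so the $\tau$ integral may be extended over the whole world line. This completes the derivation of Eq. (2.14).

Before the particle meets the field, only the term $q$ in $C$ contributes, giving $\delta_1O=(\alpha_c\hbar/6\pi m^2)\int dx^\nu\,\Box h_\nu$. This vanishes for the position. Thus $W$ gives the true mean position of the incoming particle.

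## VIII. Comparison of classical and quantum position shifts

Equation (2.14) shows that the quantum shift tends to the Lorentz-Dirac shift (2.7), averaged over the packet, as $\hbar\to0$. This holds for every smooth field and at every time. Equation (6.11) has no term of order $\hbar^{-1}$ or $\hbar^0$, so the one-loop correction does not affect the limit.

The approach to the limit contains a logarithm, because $\sigma_*$ is proportional to $\hbar$. Equation (5.4) is independent of $\sigma_*$, so the logarithm can be read off from Eqs. (6.4) and (6.11):

$$
\delta_1O=\frac{\alpha_c\hbar}{3\pi m}\,\ln\frac{mL}{\hbar}\;\mathcal D\!\int d\tau\left(\frac{f^2}{m^2}-\frac qm-4a^2\right)+O(\hbar).
\tag{8.1}
$$

This holds up to a broadening term of the form (7.2), which is absent when $O$ is linear in $\mathbf y$.

The leading quantum correction is therefore local and conservative. It depends on $f^2$ and $q$ as well as on the acceleration, so two fields that produce the same classical motion give different shifts. For a slow particle in a static potential, the $q$ term is the potential $(\alpha_c\hbar/3\pi m^2)\ln(mL/\hbar)\nabla^2V_0$ familiar from the Lamb shift [13].

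## IX. Potentials depending on one coordinate

### A. Linear acceleration

Consider the two models of Ref. [3], with $O=z(0)$ measured after the acceleration. This observable is linear in $\mathbf y$, and $\mathcal D$ reduces to $\partial/\partial p$, where $p$ is the final momentum.

Let $v=dz/dt$ and $\gamma=(1-v^2)^{-1/2}$, and let $mA(t,z)$ be the external force, so that $A=\gamma^3dv/dt$. Then $f^2=-2m^2A^2$, $a^2=-A^2$ and $q=m\gamma(\partial_zA+v\,\partial_tA)$. After an integration by parts, the integral in Eq. (8.1) becomes

$$
\int dt\,A^2\Big(\frac2\gamma+\frac1{\gamma^3}\Big)\quad\text{for }A(t),\qquad
\int dz\,A^2\Big(\frac2{\gamma v}-\frac1{\gamma^3v^3}\Big)\quad\text{for }A(z).
$$

In the first case $\partial\gamma/\partial p=v/m$ at fixed $t$. In the second, $\partial(\gamma v)/\partial p=v_0/(mv)$ at fixed $z$, where $v_0$ is the final velocity. Hence, up to $O(\hbar)$,

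$$
\delta_1z=-\frac{\alpha_c\hbar}{3\pi m^2}\ln\frac{mL}{\hbar}\int dt\,A^2\times
\begin{cases}v\,\big(2\gamma^{-2}+3\gamma^{-4}\big),&\text{time-dependent potential},\\[2pt]
v_0\,\big[2(\gamma v)^{-2}-3(\gamma v)^{-4}\big],&\text{static potential}.\end{cases}
\tag{9.1}
$$

These are the leading corrections to the two position shifts of Ref. [3].

### B. The memory kernel

For any potential $V_\mu(n\cdot x)$ with $n\cdot u\neq0$, Eq. (2.3) is solved by

$$
G^{\mu\nu}=\frac1m\int_{\tau'}^{\tau}d\rho\,\big[g^{\mu\nu}+\theta^\mu n^\nu+n^\mu\theta'^\nu+n^2\theta^\mu\theta'^\nu\big],\qquad
\theta=\frac{u-u(\rho)}{n\cdot u(\rho)},\quad\theta'=\frac{u'-u(\rho)}{n\cdot u(\rho)}.
\tag{9.2}
$$

Indeed, $u\cdot u$ is conserved, and $mu+V$ is conserved up to multiples of $n$. A deviation $\delta x$ is therefore characterized by two conditions: $u\cdot\delta\dot x$ is constant, and $\delta\dot x-a\,(n\cdot\delta x)/(n\cdot u)$ is constant up to multiples of $n$. For $\delta x^\mu=mG^{\mu\nu}c_\nu$, differentiation of Eq. (9.2) shows that these quantities are $u'\cdot c$ and $c$. The initial conditions in Eq. (2.3) are evident.

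We evaluate Eq. (6.11) for circular motion with small speed $v$ and frequency $\omega$ in a plane orthogonal to $n$, normalized by $n\cdot u=1$. The case $n^2=0$ is a circularly polarized wave, and $n^2=1$ is a rotating homogeneous electric field. Define

$$
\bar u=\Delta/\sigma,\qquad \beta=u-\bar u,\qquad \beta'=u'-\bar u,\qquad \kappa=1-\bar u^2,\qquad \nu=\beta\cdot\beta'+\kappa .
$$

Substituting Eq. (9.2) in Eq. (6.3), we find to order $v^2$

$$
m\sigma^3R=4-2\kappa+3(\beta^2+\beta'^2)-2\sigma(u-u')\cdot(a+a')+n^2\big[2\nu-\sigma\,\partial_\sigma^2(\sigma\nu)\big].
\tag{9.3}
$$

With $\psi=\omega\sigma$, the right-hand side is $4+v^2(R_0+n^2R_1)$, where

$$
R_0=-4-\frac{16(1-\cos\psi)}{\psi^2}+\frac{12\sin\psi}{\psi}+4\psi\sin\psi,\qquad
R_1=-2-(2+\psi^2)\cos\psi+\frac{4\sin\psi}{\psi}.
$$

Let $\Lambda=\ln(m/2\hbar\omega)$. The prescription (2.12) gives ${\rm Pf}\int_0^\infty d\psi\,e^{i\psi}\psi^{-j-1}=(i^j/j!)(\Lambda+H_j+i\pi/2)$, and so

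$$
{\rm Pf}\!\int_0^\infty\frac{R_0\,d\psi}{\psi^3}=\frac83\Lambda+\frac{31}{18},\qquad
{\rm Pf}\!\int_0^\infty\frac{R_1\,d\psi}{\psi^3}=-\frac23\Lambda+\frac5{18}.
$$

For this motion $a^2=-|\mathbf a|^2=-v^2\omega^2$, $f^2=2n^2m^2a^2$ and $q=n^2ma^2$. Adding $C$, we obtain

$$
\frac{dS_1}{d\tau}=-\frac{\alpha_c\hbar\,|\mathbf a|^2}{2\pi m}\Big[\frac83\Lambda-\frac19+n^2\Big(\frac{59}{72}-\frac23\Lambda\Big)\Big].
\tag{9.4}
$$

The case $n^2=0$ provides a test. Equating Eq. (9.4) to $2\pi(\alpha_E+\beta_M)|\mathbf E|^2$ defines the sum of the electric and magnetic polarizabilities. With $\hbar=1$ it is

$$
\alpha_E+\beta_M=\frac{\alpha_c^2}{9\pi m^3}\Big(1+24\ln\frac{2\omega}m\Big).
\tag{9.5}
$$

This agrees, including the constant, with Eq. (A10) of Ref. [18], which was obtained from the one-loop forward Compton amplitude of scalar QED.

### C. Weak time-dependent potential

Finally, let $V$ and $h$ be spatial, homogeneous and of finite duration. Take the particle initially at rest and work to first order in $V$. Then $O$ and $S_1$ are independent of $\mathbf y$, so $\mathcal DS_1=\partial_\epsilon S_1$. By symmetry, the quadratic part of $S_1$ is fixed by Eq. (9.4) with $n^2=1$.

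Because a straight world line does not radiate, the two emission terms in Eq. (5.2) are antisymmetric under the exchange of $V$ and $h$. The part of the velocity response that is even in $\omega$ therefore comes from $S_1$ alone. It is

$$
-\frac1m\frac{\delta S_1}{\delta\mathbf v}=\frac{2\alpha_c\hbar\,\omega^2}{\pi m^2}\Big(\ln\frac{m}{2\hbar|\omega|}+\frac{17}{48}\Big)\mathbf v .
$$

By causality and dimensional analysis of Eq. (2.14), the full response kernel at order $\hbar$ is a combination of ${\rm Pf}\,t^{-3}$ on $t>0$ and $\delta''(t)$. It is thus determined by its even part, through $\ln|\omega|\to\ln(-i\omega)$ for time dependence $e^{-i\omega t}$. The position shift is

$$
\delta\langle\mathbf x(t)\rangle=\frac{2\alpha_c}{3m}\,\mathbf v(t)-\frac{2\alpha_c\hbar}{\pi m^2}\Big[{\rm Pf}\!\int_0^\infty\frac{d\sigma}{\sigma}\,\mathbf a(t-\sigma)+\frac{17}{48}\,\mathbf a(t)\Big]+O(\hbar^2).
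\tag{9.6}
$$

This gives a second test. The dissipative part of Eq. (9.6) multiplies the classical power absorbed at frequency $\omega$ by $1-3\hbar\omega/2m$. Owing to recoil, the photon receives the fraction $1-\hbar\omega/2m$ of each absorbed quantum. The Larmor power is therefore multiplied by $1-2\hbar\omega/m$, which is the Fourier transform of the correction in Eq. (3.18) of Ref. [11].

## X. Conclusion

We have found the effect of radiation reaction on the mean position and current of a scalar particle, at order $e^2$ and through first order in $\hbar$, in an arbitrary smooth external field. The classical limit is the Lorentz-Dirac shift. The first quantum correction, Eq. (2.14), is determined by the classical world line and its deviation equations, the scale $\sigma_*$, and the three coefficients in $C$. It contains no free parameter. In special cases it reproduces the known one-loop polarizability and the known correction to the Larmor formula.

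The calculation does not address higher orders in $e^2$, so the question of multiple photon emission raised in Ref. [3] is not answered here. For spin $\frac12$, a local term linear in $f_{\mu\nu}$ exists, namely the anomalous magnetic moment, and the short-distance calculation of Sec. VI would have to be repeated with spin-dependent terms.
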